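\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\rc}{rc}

\title{Runtime Complexity of Affine Integer Loops is Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the worst-case runtime of affine integer loops as a function of a
bound $N$ on the initial values. Termination of these loops is decidable, but
even the question whether their runtime is constant has only been answered in
special cases. We show that every terminating loop has runtime $\Theta(1)$,
$\Theta(\log N)$, or $N^{\kappa+o(1)}$ with $\kappa>0$, that one can decide
which case applies, and that $\kappa$ can be computed to any precision. The
update matrix is arbitrary.
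\end{abstract}

\section{Introduction}

An \emph{affine integer loop} is a program
\begin{equation}\label{loop}
  \textbf{while } \varphi \textbf{ do } x \leftarrow Ax+a
\end{equation}
where $x$ ranges over $\ZZ^d$, $A\in\ZZ^{d\times d}$, $a\in\ZZ^d$, and
$\varphi$ is a conjunction of affine inequalities with rational coefficients.
We ask how long such a loop can run. Throughout, $\|\cdot\|$ is the maximum
norm.

\begin{definition}[Runtime Complexity]
The \emph{runtime} $\rt(x)\in\NN\cup\{\infty\}$ is the number of iterations of
\eqref{loop} when started in $x$. The \emph{runtime complexity} of
\eqref{loop} is $\rc(N)=\max\{\rt(x)\mid x\in\ZZ^d,\ \|x\|\le N\}$. The loop
has \emph{constant runtime}, written $\rc(N)=\Theta(1)$, if $\rc$ is bounded.
\end{definition}

\begin{example}\label{ex:lead}
Consider the triangular loop
\[
\begin{array}{l}
\textbf{while } u>0\land v>0\land x>0\land y>0\land x-v+z>0\textbf{ do}\\
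\qquad (u,v,x,y,z)\leftarrow(2u,\ 2v-2u,\ 3x,\ 3y-3x,\ z).
\end{array}
\]
We will see that its runtime complexity is $\Theta(N^{\log_6 3})$. So the
exponent of a loop can be transcendental.
\end{example}

Termination of affine loops is decidable over the reals \cite{Tiwari}, the
rationals \cite{Braverman}, and the integers \cite{HOW}. The last result was
preceded by the diagonalizable case \cite{OPW} and the triangular case
\cite{FG}. Over the reals, decidability has recently been extended to
non-deterministic loops \cite{KOW}. See \cite{Survey} for a survey.

Much less is known about runtime. Multiphase ranking functions imply linear
upper bounds \cite{BG}. Closed forms yield polynomial upper bounds for
terminating triangular weakly non-linear loops \cite{HFG}, and there is a
criterion for logarithmic bounds \cite{KoAT}. Lower bounds can be inferred by
loop acceleration \cite{LoAT}. None of these techniques guarantees tight
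bounds. The closest work is by Frohn, Giesl, Giesl, and Lommen \cite{FGGL},
who decide constant runtime over $\RR$ and $\QQ$ if all eigenvalues of $A$ are
real. This leaves the general problem over $\ZZ$ open, and the domain matters.
For instance,
\begin{equation}\label{rot}
\textbf{while } x>0\land z>0\textbf{ do }(x,y,z)\leftarrow(1-y,\ x,\ z-1)
\end{equation}
stops after at most two iterations over $\ZZ$, whereas it runs for $K$
iterations from $(\frac12,\frac12,K)$.

In this paper we decide constant runtime for all affine integer loops. More
generally, we determine their asymptotic runtime complexity. For a terminating
loop, it is $\Theta(1)$, $\Theta(\log N)$, or $N^{\kappa+o(1)}$ for some
$\kappa>0$. It is decidable which case applies, and $\kappa$ is a computable
real number, uniformly in the loop.

Our starting point is the idea of Frohn and Giesl \cite{FG}: chain the loop,
compute a poly-exponential closed form, disregard a prefix of the run, and
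describe the guard by conditions on the coefficients of the dominating
addends. For termination, only the signs of these coefficients matter. For
runtime, their magnitudes matter too. Different addends dominate at different
times, and the length of the disregarded prefix affects the size of the input.
We also use two ideas from other work on termination, namely the reduction to
positive eigenvalues \cite{Braverman,Tiwari} and integer programming over
convex semialgebraic sets \cite{HOW,OPW}.

The proof has four steps. We first normalize the loop (Sect.~\ref{sec:normal})
and analyze its closed form (Sect.~\ref{sec:closed}). Second, we decide
constant runtime and show that all other loops need at least logarithmic time
(Sect.~\ref{sec:const}). Third, we show that there is nothing between
logarithmic and polynomial runtime (Sect.~\ref{sec:gap}). Finally, we compute
the exponent (Sect.~\ref{sec:exp}). There, the Subspace Theorem tells us which
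magnitudes of the coefficients can be realized by integers.

\section{From Affine to Normal Loops}\label{sec:normal}

\begin{definition}[Normal Loops]
A \emph{normal loop} has the form
\begin{equation}\label{normal}
\textbf{while } g_1x\ge0\land\dots\land g_kx\ge0\textbf{ do }x\leftarrow Ax .
\end{equation}
Here, the \emph{guards} $g_i$ are integer row vectors, $A\in\ZZ^{d\times d}$
is non-singular, and no root of unity except $1$ is an eigenvalue of $A$. The
loop comes with a non-zero integer row vector $t$ such that $tA=t$. Its
\emph{states} are the $x\in\ZZ^d$ with $tx=1$, and $\rc$ is defined by
maximizing over states.
\end{definition}

\begin{lemma}[Reduction to Normal Loops]\label{lem:normal}
For every loop \eqref{loop}, one can compute a normal loop whose runtime
complexity $\rc'$ satisfies $\rc(N)\le C\rc'(CN)+C$ and
$\rc'(N)\le C\rc(CN)+C$ for some $C$ and all $N\ge1$.
\end{lemma}
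\begin{proof}
Add a variable with the constant value $1$, and let $t$ select it. Clear the
denominators in $\varphi$ and replace each $\alpha>0$ by $\alpha-1\ge0$. This
yields the form \eqref{normal}.

Let $M$ be a common multiple of the orders of those eigenvalues that are roots
of unity. We \emph{chain} $M$ iterations, i.e., we use the matrix $A^M$ and
the guards $g_iA^s$ for $0\le s<M$. This turns $\rt(x)$ into
$\lfloor\rt(x)/M\rfloor$.

In the resulting loop, replace each $g_i$ by $g_iA^d$. This turns $\rt(x)$
into $\rt(A^dx)$, and we have $\rt(x)\le d+\rt(A^dx)$. Now $t$ and all guards
vanish on $\ker A^d$. So the loop induces a loop on the free abelian group
$\ZZ^d/(\ZZ^d\cap\ker A^d)$, where $A$ is non-singular. Projecting to this
group and lifting from it increase norms by at most a constant factor. \qed
\end{proof}

Thus, it suffices to consider a normal loop \eqref{normal}.

\section{Closed Forms and Dominating Addends}\label{sec:closed}

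Let $E$ be the set of eigenvalues of $A$. Note that $1\in E$. The letter
$\lambda$ ranges over $E$, and $\rho$ ranges over $E_+=E\cap\RR_{>0}$. We
write $x_\lambda$ for the component of $x$ in the generalized eigenspace of
$\lambda$. A subspace of $\RR^d$ is \emph{rational} if it is spanned by
integer vectors. We have $\RR^d=U\oplus W$, where $U$ is the generalized
eigenspace of $1$ and $W$ collects all other eigenvalues. Both are rational.

The Jordan normal form yields the computable \emph{closed form}
\begin{equation}\label{closed}
g_iA^nx=\sum_{\lambda}q_{i\lambda}(n,x)\,\lambda^n
\qquad\text{where}\qquad
q_{i\lambda}(n,x)=\sum_{j<d}c_{i\lambda j}(x)\,n^j .
\end{equation}
The \emph{coefficients} $c_{i\lambda j}$ are linear forms over $\QQ(\lambda)$
that only depend on $x_\lambda$. Moreover, $c_{i\lambda j}(Ax)$ is a linear
combination of the $c_{i\lambda j'}(x)$ with $j'\ge j$. Let $D$ be the degree
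of $\QQ(E)$. Taking the product of all conjugates gives Liouville's
inequality: there is a $C$ such that for all $x\in\ZZ^d$,
\begin{equation}\label{liouville}
c_{i\lambda j}(x)=0\qquad\text{or}\qquad
C^{-1}\|x\|^{-D}\le|c_{i\lambda j}(x)|\le C\|x\| .
\end{equation}

\begin{example}
After $n$ iterations of Example~\ref{ex:lead}, the variables have the values
$2^nu$, $2^n(v-nu)$, $3^nx$, $3^n(y-nx)$, and $z$. Let $\theta=\log_32$. If a
vector of norm at most $N$ survives $K\ge3$ iterations, then $v>(K-1)u$ and
$x<N/(K-1)$. So for $n=\lfloor\log_3K\rfloor$, the last guard gives
\[
2^n(K-1)/2\;\le\;2^n(v-nu)\;<\;3^nx+z\;\le\;3N .
\]
Hence $K^{1+\theta}=O(N)$. Conversely, the vector
$(1,K,\lceil K^\theta\rceil,K\lceil K^\theta\rceil,\lceil K^{1+\theta}\rceil)$
survives $K$ iterations, as $2^nK\le K^{1+\theta}$ for $n\le\log_3K$ and
$2^nK\le3^nK^\theta$ for $n\ge\log_3K$. Thus,
$\rc(N)=\Theta(N^{1/(1+\theta)})=\Theta(N^{\log_63})$. Note that the exponent
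depends on what happens after only logarithmically many iterations.
\end{example}

We measure a polynomial $q=\sum_jc_jn^j$ by its \emph{envelope}
$m(n)=\sum_j|c_j|n^j$. The envelope of $q_{i\lambda}(n,x)$ is denoted by
$m_{i\lambda}(n,x)$. By the Binomial Theorem, for $n\ge1$ and bounded $s$ we
have
\begin{equation}\label{shift}
q(n+s)=q(n)+O(m(n)/n).
\end{equation}

\begin{lemma}[Polynomials Away from Their Roots]\label{lem:roots}
Let $q\neq0$ have degree less than $d$, let $0<\varepsilon\le1$, and let
$n>0$. If $\bigl|n-|z|\bigr|\ge\varepsilon n$ for all complex roots $z$ of
$q$, then $|q(n)|\ge(\varepsilon/3)^d\,m(n)$.
\end{lemma}
\begin{proof}
Let $q=c\prod_z(n-z)$. Then $m(n)\le|c|\prod_z(n+|z|)$. By distinguishing the
cases $|z|\le2n$ and $|z|>2n$, we get $|n-z|\ge\frac\varepsilon3(n+|z|)$. \qed
\end{proof}

Oscillating addends can be removed by adding up consecutive states. For each
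$\lambda\notin E_+$, choose an $e\ge1$ with $\mathrm{Re}(\lambda^e)\le0$. Then
$X^{2e}-2\mathrm{Re}(\lambda^e)X^e+|\lambda|^{2e}$ vanishes at $\lambda$. The
\emph{filter} $p$ is the product of the $d$-th powers of these polynomials and
of $1+X+\dots+X^{d-1}$. All coefficients of $p$ are non-negative, those of
$X^0,\dots,X^{d-1}$ are positive, and $p(A)x_\lambda=0$ for
$\lambda\notin E_+$.

\begin{lemma}[Positive Eigenvalues Dominate]\label{lem:dom}
There are constants $C,C_\rho>0$ such that for all states $x$, all $i$ and
$\lambda$, and all integers $1\le n\le\rt(x)-C$,
\[
|q_{i\lambda}(n,x)|\,|\lambda|^n\;\le\;
\sum_\rho\Bigl(C_\rho\,q_{i\rho}(n,x)+\frac Cn\,m_{i\rho}(n,x)\Bigr)\rho^n .
\]
\end{lemma}
\begin{proof}
The left-hand side is $|g_iA^nx_\lambda|$, and $x\mapsto x_\lambda$ is a
polynomial in $A$ of degree less than $d$. Since $g_iA^{n+s}x\ge0$ for all
$s\le\deg p$, the left-hand side is at most a constant multiple of
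\[
g_iA^np(A)x=\sum_\rho\rho^n\sum_sp_s\,\rho^s\,q_{i\rho}(n+s,x).
\]
Now the claim follows from \eqref{shift} and $p(\rho)>0$. \qed
\end{proof}

To get back from real vectors to states, we need integer vectors whose
components have prescribed sizes. By Kronecker's Theorem, every
$\lambda\in E\setminus\{1\}$ has a Galois conjugate of modulus greater than
$1$.

\begin{lemma}[Rescaling]\label{lem:scale}
For $\lambda\neq1$, let $\phi_\lambda\in\RR$ depend only on $|\lambda|$.
Assume that the sum of the $\phi_\lambda$ over each class of conjugates is
positive. Then for all large $N$, there is an integer matrix that multiplies
each component $x_\lambda$ with $\lambda\ne1$ by a non-zero scalar of modulus
at most $N^{\phi_\lambda}$. It maps every $A$-invariant subspace of $W$ onto
itself.
\end{lemma}
\begin{proof}
Fix one $\lambda$ from each class. An algebraic integer $\xi\in\QQ(\lambda)$
defines the linear map that multiplies $x_{\sigma(\lambda)}$ by $\sigma(\xi)$
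for each embedding $\sigma$, and all other components by $0$. This map is
Galois invariant. So it is a rational matrix, with a denominator $C$ that can
be chosen independently of $\xi$. For large $N$, Minkowski's Theorem yields a
$\xi\ne0$ with $|\sigma(\xi)|\le N^{\phi_{\sigma(\lambda)}}/C$ for all
$\sigma$. Add up the matrices of $C\xi$ over all classes. The result is a
polynomial in $A$ that is invertible on $W$. \qed
\end{proof}

\section{Deciding Constant Runtime}\label{sec:const}

Let $P_K=\{x\in\RR^d\mid tx=1,\ g_iA^nx\ge0\text{ for all }i\text{ and }n<K\}$.
The cone $Z_K$ is defined in the same way, with $tx=0$ instead of $tx=1$.

\begin{definition}[Loose and Tight Guards]
The guard $g_i$ is \emph{loose} if for every $K$ there is a $z\in Z_K$ with
$g_iA^nz>0$ for all $n<K$. Otherwise, it is \emph{tight}.
\end{definition}

The filter reduces this notion to positive eigenvalues, where we can use a
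sampling argument as in \cite{FGGL}.

\begin{lemma}[Deciding Looseness]\label{lem:loose}
It is decidable whether $g_i$ is loose.
\end{lemma}
\begin{proof}
If $z$ is a witness for $K$, then $p(A)z$ is a witness for $K-\deg p$. So we
may require $z_\lambda=0$ for all $\lambda\notin E_+$. Then \eqref{closed}
defines a real function of $n\in\RR$ for each guard. By Rolle's Theorem, this
function vanishes identically or has fewer than $d$ zeros.

Let $S_m$ be the linear system that imposes these equations, $tz=0$, all
guards at the times $0,m,2m,\dots,2kd\,m$, and strictness of $g_i$ at these
times. If $g_i$ is loose, then every $S_m$ is solvable. Conversely, let $z$
solve $S_m$. One of the $2kd$ closed intervals between consecutive sample
times contains no zero of any guard that is not identically zero. All guards
keep their signs on it. Thus, some $A^{sm}z$ is a witness for $K=m$.

So $g_i$ is loose iff $S_m$ is solvable for all large $m$. The number of
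constraints of $S_m$ is fixed. Its entries are sums of terms
$c\cdot m^a\cdot b^m$ with real algebraic $c$ and $b>0$. These sums form a
ring, and the sign of such a sum for large $m$ is the sign of its dominating
addend. Hence, Fourier-Motzkin elimination can be carried out for all large
$m$ at once. \qed
\end{proof}

\begin{theorem}[Deciding Constant Runtime]\label{thm:const}
The runtime of \eqref{normal} is unbounded iff there is a state $x$ with
\begin{equation}\label{crit}
g_ix=g_iAx=\dots=g_iA^dx\ge0\qquad\text{for all tight guards }g_i .
\end{equation}
This is decidable. If the runtime is unbounded, then $\rc(N)=\Omega(\log N)$.
\end{theorem}
\begin{proof}
Since $Z_K$ is closed under addition, there are a $K_0$ and, for each tight
$g_i$, an $n_i<K_0$ such that $g_iA^{n_i}$ vanishes on $Z_{K_0}$.

Let the runtime be unbounded. Then $Z_{K_0}$ is the recession cone of
$P_{K_0}$, so $g_iA^{n_i}$ is bounded on $P_{K_0}$. Hence, for any state $x$
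and $K_0\le n\le\rt(x)-K_0-d$, the integer vector
$(g_iA^{n+s}x)_{g_i\text{ tight},\,s<d}$ belongs to a fixed finite set. By the
Cayley-Hamilton Theorem, this vector determines the vector for $n+1$. So if
$\rt(x)$ is large enough, then $n\mapsto g_iA^nx$ is eventually periodic for
each tight $g_i$. As the loop is normal, \eqref{closed} implies that these
sequences are constant. This proves \eqref{crit}.

Conversely, let $x$ satisfy \eqref{crit}. Then the tight guards are constant
on the whole orbit of $x$. Let $K\ge K_0+d$. By adding witnesses, we get a
$z\in Z_K$ for which all loose guards are positive at all times $n<K$. These
are homogeneous rational constraints, so we can choose $z\in\ZZ^d$. If $g_i$
is tight, then $g_iA^{n_i+s}z=0$ for all $s<d$, and thus $g_iA^nz=0$ for all
$n$. Hence, $\rt(x+Mz)\ge K$ for large $M\in\NN$.

Decidability follows from Lemma~\ref{lem:loose} and integer programming.
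Finally, a polyhedron in $\RR^d$ that is given by an integer system and
contains an integer point contains one whose norm is at most $d+1$ times the
largest subdeterminant of the system \cite[Thm.~17.1]{Schrijver}. For $P_K$,
this bound is $2^{O(K)}$. \qed
\end{proof}

\begin{example}
Chaining four iterations of \eqref{rot} gives a loop that leaves $x$ unchanged
and whose guards include $x-1\ge0$ and $-x\ge0$. Both are tight, so
\eqref{crit} has no solution.
\end{example}

\section{From Superlogarithmic to Polynomial Runtime}\label{sec:gap}

By \eqref{liouville}, the addends with the largest base dominate after
$O(\log N)$ iterations. So a much longer run shows that these addends alone
can satisfy the guards for a long time. This is a condition on polynomials,
and it has small solutions.

\begin{theorem}[Gap Theorem]\label{thm:gap}
One can compute a rational $\kappa_0>0$ such that, if \eqref{normal}
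terminates and $\rc(N)\ne O(\log N)$, then $\rc(N)=\Omega(N^{\kappa_0})$.
\end{theorem}
\begin{proof}
Take a sequence of states $x$ with $\|x\|\le N$, $\rt(x)=K$, and
$K/\log N\to\infty$. We may assume that the same coefficients vanish on all of
them. Let $r_i$ be the largest $|\lambda|$ with $q_{i\lambda}(\cdot,x)\ne0$,
and let $r_i=0$ if there is none.

By Lemma~\ref{lem:roots}, there is an interval $I\subseteq[K/2,3K/4]$ of
length $\Omega(K)$ on which $|q_{i\lambda}|=\Omega(m_{i\lambda})$ for all $i$
and $\lambda$. Let $r_i>0$. By \eqref{liouville}, on $I$ the addends with
$|\lambda|<r_i$ are negligible compared to each non-zero addend with
$|\lambda|=r_i$. We apply Lemma~\ref{lem:dom} to one of the latter. It shows
that $r_i\in E_+$ and that $q_{ir_i}(n,x)>0$ for all integers $n\in I$, once
$x$ is late enough in the sequence.

Let $L$ be the largest rational subspace of $W$ on which all $c_{i\lambda j}$
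with $|\lambda|>r_i$ vanish. It is $A$-invariant, and $x\in U+L$. We advance
$x$ to the beginning of $I$. This shows that for \emph{every} $K$, there is a
state $x\in U+L$ with
\begin{equation}\label{top}
q_{i\lambda}(\cdot,x)=0\ \text{ if }|\lambda|>r_i,\qquad
q_{ir_i}(n,x)>0\ \text{ if }r_i>0\text{ and }n\in\{0,\dots,K\}.
\end{equation}

We now construct a small state from this. Below, every exponent $O(1)$ has a
bound that can be computed from $d$, $D$, and the moduli of the eigenvalues.
Only constant factors depend on $L$.

The conditions in \eqref{top} for the eigenvalue $1$, together with $tx=1$,
form an integer program over $\ZZ^d\cap(U+L)$ with entries $O(K^d)$. By
\cite[Thm.~17.1]{Schrijver}, it has a solution $x'$ of norm $K^{O(1)}$. For
each $\rho\ne1$, consider the linear program ``$q_{i\rho}(n,y_\rho)\ge1$ for
all $n\le K$ and all $i$ with $r_i=\rho$'' over the $\rho$-component of $L$.
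It is solvable by \eqref{top}. By Cramer's rule and Liouville's inequality, it
has a solution of norm $K^{O(1)}$.

Let $\phi_\lambda=-d-1$ if $|\lambda|\le1$, and $\phi_\lambda=d(d+1)$
otherwise. Applying Lemma~\ref{lem:scale} to a fixed integer basis of $L$
gives an integer basis of $L$ whose $\lambda$-components have norm
$O(K^{\phi_\lambda})$. By rounding in this basis, we find a state
$x''\in x'+L$ whose component in $W$ is
\[
\sum_{\rho\ne1}K^{\phi_\rho+d+1}\,y_\rho+z
\qquad\text{with}\qquad\|z_\lambda\|=O(K^{\phi_\lambda}).
\]
Consider \eqref{closed} for $x''$ and $n\le K$. The addends with
$|\lambda|>r_i$ vanish. If $r_i>0$, then the addends with $|\lambda|=r_i$ add
up to at least a positive constant times $r_i^n$, because $z$ only contributes
$O(K^{\phi_\lambda+d})\,r_i^n$. Each remaining addend has modulus at most
$K^{O(1)}|\lambda|^n$ with $|\lambda|<r_i$. So all guards hold for
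$n_0\le n\le K$, where $n_0=O(1)\cdot\log K$. The state $A^{n_0}x''$ has norm
$K^{O(1)}$ and runtime at least $K-n_0$. \qed
\end{proof}

\section{Computing the Exponent}\label{sec:exp}

It remains to determine the limit of $\log\rc(N)/\log N$. We define
\emph{certificates}, which prescribe the magnitudes of the coefficients as
powers of $N$ and state which addends dominate at which time. We show that
their existence is decidable, that they yield long runs, and that long runs
yield certificates. We start with the results that we use from the literature.

The first is the parametric form of Schmidt's Subspace Theorem
\cite{FW,Schmidt}. See \cite{BS} for a formulation in terms of successive
minima, and \cite[Sect.~15--17]{EF} for the effective bound on the heights of
the subspaces, which makes them computable.

\begin{theorem}[Parametric Subspace Theorem]\label{thm:subspace}
Let $V$ be a rational subspace, let $f_1,\dots,f_m$ be linear forms with
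algebraic coefficients that have no common non-zero root in $V$, and let
$v_1,\dots,v_m\in\RR$. Then there are rational subspaces
$0=V_0\subset\dots\subset V_e=V$ and numbers
$-\infty=\mu_0<\mu_1<\dots<\mu_{e+1}=\infty$ with the following property. If
$\mu_s<\varepsilon<\mu_{s+1}$, then for all large $N$ the set
\[
\{z\in V\cap\ZZ^d\mid|f_l(z)|\le N^{v_l+\varepsilon}\text{ for all }l\}
\]
spans $V_s$. If all $v_l$ are rational, then so are $\mu_1,\dots,\mu_e$, and
these numbers and the subspaces $V_s$ can be computed.
\end{theorem}

The theorem is usually stated for $\dim V$ independent real forms. To obtain
our version, take real and imaginary parts and select a basis of the forms
greedily by increasing $v_l$. This only changes the set by a constant factor.

\begin{definition}[The Space $L(v,\beta)$]\label{def:L}
Let $v_{i\lambda j}\in\RR\cup\{-\infty\}$ and $\beta\in\RR$, where
$N^{-\infty}=0$. Then $L(v,\beta)$ is the space that is spanned by
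\[
\{z\in W\cap\ZZ^d\mid\|z\|\le N^{\beta+\varepsilon},\
|c_{i\lambda j}(z)|\le N^{v_{i\lambda j}+\varepsilon}
\text{ for all }i,\lambda,j\}
\]
for every sufficiently small $\varepsilon>0$ and all large $N$.
\end{definition}

By Theorem~\ref{thm:subspace}, this space exists, and it is computable for
rational data.

Second, it is decidable whether a convex set given by a first-order formula
over the ordered field $\RR$ contains an integer point \cite{KP}.

Third, we use standard facts on semialgebraic sets \cite{BCR}. We say that a
semialgebraic property of $(T,N)\in\RR^2$ holds \emph{eventually} if it holds
under the prefix $\exists T_0\,\forall T>T_0\,\exists N_0\,\forall N>N_0$. By
cell decomposition, the property or its negation holds on a whole region
$\{T\ge T_0,\ N\ge T^C\}$. So it holds eventually iff $(\ln N,N)$ satisfies it
for arbitrarily large $N$. By the Newton polygon of its minimal polynomial, a
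semialgebraic function of $(T,N)$ is either eventually $0$, or it is
asymptotic to some $c\,T^aN^b$ when $T\to\infty$ and $N$ grows faster than
every power of $T$.

\subsection{Certificates}

Let $\ell_\lambda=\ln|\lambda|$. Fix rationals $\Lambda\ge1$ and
$0<\gamma\le1$ such that $|\ell_\lambda|\le\Lambda$ for all $\lambda$, and
$(\ell_\lambda-\ell_{\lambda'})^2/2\ge\gamma$ whenever
$|\lambda|\ne|\lambda'|$. Certificates depend on a rational target exponent
$\kappa'>0$ and a rational precision $0<\eta\le1$. Let
\[
\beta=1+\eta\Lambda^2,\qquad
\delta=\frac{\eta\gamma}{20d},\qquad
\tau_s=2\eta\Lambda+\frac{s\delta}{\Lambda},
\]
and let $h$ be minimal with $\tau_h\ge\Lambda+(D+2+\Lambda^2)/\gamma$. The
variable $T$ stands for $\ln N$. We divide time into the intervals
\[
I_s=[\tau_sT,\tau_{s+1}T]\quad\text{for }s<h,
\qquad I_h=[\tau_hT,N^{\kappa'}].
\]

\begin{definition}[Certificate]\label{def:cert}
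A \emph{$(\kappa',\eta)$-certificate} consists of
\begin{itemize}
\item weights
$w_{i\lambda j}\in(\frac\delta2\ZZ\cap[-D-1,\beta+1])\cup\{-\infty\}$,
\item signs $\epsilon_{i\rho j}\in\{-1,1\}$,
\item a set $F$ of pairs $(i,j)$, and
\item sets $E_{is}\subseteq E_+$ for $s\le h$,
\end{itemize}
such that (C1)--(C3) below hold. Here, $i$ is \emph{active} if some
$w_{i\lambda j}$ is finite, $L=L(w-2\delta,\beta)$, and
\[
w_{i\lambda}(\sigma)=\max_j(w_{i\lambda j}+j\sigma),\quad
f_{i\lambda}(\tau)=w_{i\lambda}(0)+\tau\ell_\lambda,\quad
M_{i\lambda}(n)=\max_jN^{w_{i\lambda j}}n^j .
\]
\begin{description}
\item[(C1)] For all active $i$, $s<h$, and $\lambda\notin E_{is}$, there is a
$\rho\in E_{is}$ with $f_{i\lambda}+3\delta<f_{i\rho}$ on
$[\tau_s,\tau_{s+1}]$.
\item[(C2)] For all active $i$, we have $E_{ih}=\{\rho\}$ for some $\rho$, and
each $\lambda\ne\rho$ satisfies
\[
\begin{array}{l@{\qquad}l}
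w_{i\lambda}(0)=-\infty&\text{if }|\lambda|>\rho,\\
w_{i\lambda}(\sigma)+3\delta<w_{i\rho}(\sigma)
\text{ for all }\sigma\in[0,\kappa']&\text{if }|\lambda|=\rho,\\
f_{i\lambda}(\tau_h)+3\delta<f_{i\rho}(\tau_h)&\text{if }|\lambda|<\rho.
\end{array}
\]
\item[(C3)] There is a state $x^*\in U+L$ such that for every $R\in\RR$,
eventually there is a real vector $y\in U+L$ with the following properties.
\begin{enumerate}
\item[(a)] $ty=1$, $\|y\|\le N^\beta$,
$|c_{i\lambda j}(y)|\le N^{w_{i\lambda j}}$, and
$\epsilon_{i\rho j}\,c_{i\rho j}(y)\ge0$.
\item[(b)] $c_{i1j}(y)=c_{i1j}(x^*)$ if $(i,j)\in F$, and
$\epsilon_{i1j}\,c_{i1j}(y)\ge R$ otherwise.
\item[(c)] For all active $i$, $s\le h$, $\rho\in E_{is}$, and all real
$n\in I_s$,
\[
m_{i\rho}(n,y)\ge N^{-\delta}M_{i\rho}(n)
\quad\text{and}\quad
q_{i\rho}(n,y)\ge-m_{i\rho}(n,y)/\sqrt T .
\]
\end{enumerate}
\end{description}
\end{definition}

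So (C1) and (C2) say that the addends for $E_{is}$ dominate during $I_s$, and
(c) says that they are almost non-negative there. Condition (b) treats the
eigenvalue $1$ separately, since $tx=1$ prevents us from scaling that
component.

\begin{lemma}[Deciding the Existence of Certificates]\label{lem:dec}
Given $\kappa'$ and $\eta$, it is decidable whether there is a
$(\kappa',\eta)$-certificate.
\end{lemma}
\begin{proof}
There are finitely many candidates. Conditions (C1) and (C2) reduce to finitely
many comparisons of a rational number with the logarithm of a positive
algebraic number. They are decidable, since such a logarithm is either $0$ or
transcendental.

For (C3), we compute $L$. As the signs are fixed, $m_{i\rho}(n,y)$ is linear
in $y$. Thus, (a)--(c) are convex in $(x^*,y)$. They are also semialgebraic in
$(x^*,y,R,T,N)$, since all exponents are rational. So the real vectors
$x^*\in U+L$ with $tx^*=1$ that satisfy the condition in (C3) form a convex
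set, which is given by a first-order formula. Now \cite{KP} applies. \qed
\end{proof}

\subsection{From Certificates to Runs}

The vector $y$ in (C3) may violate a guard near the roots of a dominating
polynomial. We repair this by averaging over several values of $(T,N)$, which
moves the roots. This also leaves enough room to round to integers.

\begin{lemma}[Soundness of Certificates]\label{lem:sound}
If there is a $(\kappa',\eta)$-certificate, then
\[
\liminf_{N\to\infty}\frac{\log\rc(N)}{\log N}\;\ge\;
\frac{\kappa'}{1+3\eta\Lambda^2}.
\]
If moreover $\kappa'>(\beta+1)(D+1)$, then the loop does not terminate.
\end{lemma}
\begin{proof}
By semialgebraic choice, there is a semialgebraic function $y(T,N)$ that
eventually satisfies (a)--(c) for a bound $R(T,N)$ that tends to infinity. For
example, take half the supremum of the feasible $R\le T$. Consider the moduli
of all $c_{i\lambda j}(y)$ and the sorted moduli of the roots of all non-zero
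$q_{i\rho}(\cdot,y)$. Each of these functions is eventually $0$ or asymptotic
to some $c\,T^aN^b$. Choose $\theta>0$ such that $a+b\theta\ne0$ for all pairs
$(a,b)\neq(0,0)$ that occur.

Let $S=kd^2$, let $\varepsilon>0$ be small, and let $T=\ln N$ with
$N\to\infty$. We define
\[
y^{(e)}=y\bigl((1+e\varepsilon)T,\ (1+e\varepsilon)^\theta N\bigr)
\quad\text{for }0\le e\le S,
\qquad
G_i(n)=\sum_\lambda m_{i\lambda}(n,y^{(0)})\,|\lambda|^n .
\]
The moduli of the coefficients of $y^{(e)}$ and $y^{(0)}$ agree up to constant
factors, so the same holds for their envelopes. In the following, $i$ is
active, and all estimates are uniform in the integers $n$ with
\begin{equation}\label{range}
(1+S\varepsilon)\,\tau_0T\le n\le N^{\kappa'} .
\end{equation}

\emph{Dominance.} Fix $e$, and let $I_s$ be an interval that contains $n$ for
the parameters of $y^{(e)}$. If $s<h$, then
$M_{i\lambda}(n)|\lambda|^n=N^{f_{i\lambda}(n/T)+o(1)}$. If $s=h$ and
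$|\lambda|<\rho$, then $n^d(|\lambda|/\rho)^n$ decreases on $I_h$. So for small
$\varepsilon$, (C1) and (C2) show that each $\lambda\notin E_{is}$ has a
$\rho\in E_{is}$ with
$M_{i\lambda}(n)|\lambda|^n\le N^{-2\delta}M_{i\rho}(n)\rho^n$. With (a) and
(c), we get
\begin{align}
M_{i\lambda}(n)\,|\lambda|^n&=O(N^{\delta}G_i(n))
&&\text{for all }\lambda,\label{env}\\
m_{i\lambda}(n,y^{(e)})\,|\lambda|^n&=o(G_i(n))
&&\text{for }\lambda\notin E_{is}.\label{small}
\end{align}
Hence, (c) implies $g_iA^ny^{(e)}\ge-o(G_i(n))$.

\emph{Averaging.} There are at most $S$ roots. The modulus of each of them is
either bounded, or its values for different $e$ differ by factors that are
bounded away from $1$. So there is an $\varepsilon'>0$ such that each root
modulus is within $\varepsilon'n$ of $n$ for at most one $e$. Thus, for each
$n$ there is an $e$ for which no root modulus is that close. For this $e$,
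Lemma~\ref{lem:roots} and (c) show that $q_{i\rho}(n,y^{(e)})$ is at least a
positive constant times $m_{i\rho}(n,y^{(e)})$ for all $\rho\in E_{is}$. So
there is a constant $c>0$ such that the average $\bar y$ of
$y^{(0)},\dots,y^{(S)}$ satisfies
\[
g_iA^n\bar y\;\ge\;c\,G_i(n).
\]

\emph{Rounding.} Let $U'$ be the rational subspace of $U$ on which $t$ and all
$c_{i1j}$ with $(i,j)\in F$ vanish. Then $\bar y-x^*\in U'+L$. We take a fixed
integer basis of $U'$ and an integer basis of $L$ from the set in
Definition~\ref{def:L}. Rounding the coordinates of $\bar y-x^*$ in this basis
yields a state $x=\bar y+z$ with $\|x\|=O(N^{\beta+\varepsilon})$.

Each $c_{i1j}(z)$ is either $0$, or it is bounded while
$|c_{i1j}(y^{(0)})|\to\infty$. For $\lambda\ne1$, we have
$m_{i\lambda}(n,z)=O(N^{\varepsilon-2\delta}M_{i\lambda}(n))$. By \eqref{env},
\begin{equation}\label{err}
\sum_\lambda m_{i\lambda}(n,z)\,|\lambda|^n=o(G_i(n)).
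\end{equation}
So $g_iA^nx\ge\frac c2G_i(n)$. For inactive $i$, all coefficients vanish on
$\bar y$ and on $z$, as (a) and (b) force $(i,j)\in F$ for all $j$. Thus,
$A^nx$ satisfies all guards for all $n$ in the range \eqref{range}.

We advance $x$ to the beginning of this range. The resulting state has runtime
at least $N^{\kappa'}-O(\log N)$ and norm at most
$N^{\beta+\tau_0\Lambda+O(\varepsilon)}$. This works for all large $N$, and
$\beta+\tau_0\Lambda=1+3\eta\Lambda^2$. Letting $\varepsilon\to0$ proves the
first claim.

For the second claim, let $n_1=\lfloor N^{\kappa'}\rfloor$ and
$E_{ih}=\{\rho\}$. By \eqref{liouville}, each non-zero $q_{i\lambda}(n,x)$ is
$1+o(1)$ times its leading monomial, uniformly for $n\ge n_1$. By
\eqref{small} and \eqref{err}, at time $n_1$ the addend for $\rho$ is positive
and all others are negligible compared to it. In particular, no
$q_{i\lambda}(\cdot,x)$ with $|\lambda|=\rho$ has a larger degree than
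$q_{i\rho}(\cdot,x)$, and those with $|\lambda|>\rho$ vanish by (C2). So the
other addends remain negligible for all $n\ge n_1$, and $A^{n_1}x$ has
infinite runtime. \qed
\end{proof}

\subsection{From Runs to Certificates}

In an actual run, a negative addend can be as large as the positive addends
that compensate for it. A certificate needs a margin. To create it, we move
each component along its own orbit, for a time that grows with its eigenvalue.

\begin{lemma}[Completeness of Certificates]\label{lem:complete}
If $\limsup_{N\to\infty}\log\rc(N)/\log N>\kappa'$, then there is a
$(\kappa',\eta)$-certificate for every $\eta$.
\end{lemma}
\begin{proof}
There are a $\kappa_1>\kappa'$ and a sequence of $N\to\infty$ with states $x$
such that $\|x\|\le N$ and $\rt(x)\ge N^{\kappa_1}$. Let $T=\ln N$. By
\eqref{liouville}, we can pass to a subsequence where each $c_{i\lambda j}(x)$
is always $0$ or $\ln|c_{i\lambda j}(x)|/T$ converges in $[-D,1]$. As the
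forms $c_{i1j}$ are rational, we may also assume that each $c_{i1j}(x)$ is
constant or tends to $\pm\infty$. Let $F$ contain the indices of the constant
ones. We define
\[
v_{i\lambda j}=\max_{j'\ge j}\,\lim\frac{\ln|c_{i\lambda j'}(x)|}{T},
\qquad
e_{i\lambda}(\tau)=v_{i\lambda0}+\tau\ell_\lambda .
\]
Then $m_{i\lambda}(n,x)=N^{o(1)}\max_jN^{v_{i\lambda j}}n^j$, uniformly for
$n\ge1$. In particular,
$m_{i\lambda}(\tau T,x)\,|\lambda|^{\tau T}=N^{e_{i\lambda}(\tau)+o(1)}$. When
discussing dominance, we only consider those $i$ where some $v_{i\lambda j}$
is finite.

\emph{Properties of the run.} We obtain three facts from Lemma~\ref{lem:dom}.
\begin{enumerate}
\item[(i)] For every $\tau>0$, the maximum of the $e_{i\lambda}(\tau)$ is
attained at some $\rho\in E_+$. To see this, apply the lemma at an integer
$n\in[\tau T,(\tau+\varepsilon)T]$ with
$|q_{i\lambda}(n,x)|=\Omega(m_{i\lambda}(n,x))$, which exists by
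Lemma~\ref{lem:roots}. Then let $\varepsilon\to0$.
\item[(ii)] Let $\tau$ range over a compact subset of $\RR_{>0}$ on which
$e_{i\rho}>e_{i\lambda}$ for all $\lambda$ with $|\lambda|\ne\rho$. Then
\begin{equation}\label{almost}
q_{i\rho}(n,x)\ge-O(m_{i\rho}(n,x)/n)
\end{equation}
for $n=\tau T$. Indeed, the right-hand side of the lemma is non-negative, and
its other addends are smaller by a power of $N$. By \eqref{shift}, the
estimate extends from integers to real $n$.
\item[(iii)] Let $r_i$ be the largest $|\lambda|$ with finite $v_{i\lambda0}$.
By (i), $r_i\in E_+$ and $v_{ir_i0}$ is finite. By the choice of $\tau_h$, the
addends with $|\lambda|<r_i$ are $O(m_{ir_i}(n,x)\,r_i^n/n)$ for all
$n\ge(\tau_h-\Lambda)T$. So \eqref{almost} holds for $\rho=r_i$ and
$(\tau_h-\Lambda)T\le n\le N^{\kappa_1}/2$. Moreover, if $|\lambda|=r_i$, then
\[
\max_j(v_{i\lambda j}+j\sigma)\le\max_j(v_{ir_ij}+j\sigma)
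\qquad\text{for all }\sigma\in[0,\kappa'].
\]
For $\sigma>0$, this follows as in (i) with $n\in[N^\sigma,2N^\sigma]$. For
$\sigma=0$, it follows by continuity.
\end{enumerate}

\emph{Creating a margin.} Real powers of $A$ are defined on the generalized
eigenspaces of positive eigenvalues. Let
\[
y=\sum_\rho N^{-\eta\ell_\rho^2/2}\,A^{\eta\ell_\rho T}x_\rho .
\]
Then $y_1=x_1$, and
\begin{equation}\label{moved}
q_{i\rho}(n,y)=N^{\eta\ell_\rho^2/2}\,q_{i\rho}(n+\eta\ell_\rho T,\,x).
\end{equation}
For $n\ge\tau_0T$, we have $|\eta\ell_\rho T|\le n/2$. So for such $n$,
\eqref{moved} also holds for the envelopes, up to constant factors. We pass to
a subsequence where the signs of all $c_{i\rho j}(y)$ are fixed, which yields
the $\epsilon_{i\rho j}$.

Let $v'_{i\lambda j}=v_{i\lambda j}+\eta\ell_\lambda^2/2$ and
$e'_{i\lambda}(\tau)=v'_{i\lambda0}+\tau\ell_\lambda$. We define
$w_{i\lambda j}$ as the least multiple of $\delta/2$ that is greater than
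$v'_{i\lambda j}$ if $\lambda\in E_+$, and greater than
$v'_{i\lambda j}-5\delta$ otherwise. The value $-\infty$ is kept.

For all $\lambda,\lambda'\in E$ and $\tau'=\tau+\eta\ell_\lambda$, expanding
both sides shows
\begin{equation}\label{identity}
e_{i\lambda}(\tau')-e_{i\lambda'}(\tau')
=e'_{i\lambda}(\tau)-e'_{i\lambda'}(\tau)
+\eta(\ell_\lambda-\ell_{\lambda'})^2/2 .
\end{equation}
For $\tau\ge\tau_0$, call $\lambda$ \emph{high at $\tau$} if
$e'_{i\lambda}(\tau)\ge\max_{\lambda'}e'_{i\lambda'}(\tau)-10\delta$. In that
case, \eqref{identity} shows that at $\tau'>0$, the function $e_{i\lambda}$
exceeds all $e_{i\lambda'}$ with $|\lambda'|\ne|\lambda|$ by at least
$\eta\gamma-10\delta>0$. By (i), it follows that $\rho=|\lambda|$ is an
eigenvalue with $v_{i\rho0}\ge v_{i\lambda0}$. So $\rho$ is high at $\tau$ as
well. In particular, the maximum of the $e'_{i\lambda}(\tau)$ is attained in
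$E_+$.

\emph{Conditions (C1) and (C2).} For $s<h$, let $E_{is}$ contain those
$\rho\in E_+$ that are high on all of $[\tau_s,\tau_{s+1}]$. Each
$e'_{i\lambda}$ varies by at most $\delta$ on this interval. So a
$\rho^*\in E_+$ that attains the maximum at $\tau_s$ belongs to $E_{is}$.

Let $\lambda\notin E_{is}$. If $\lambda$ fails to be high somewhere on the
interval, then $e'_{i\lambda}\le e'_{i\rho^*}-7\delta$ on all of it.
Otherwise, $\lambda\notin E_+$ and $\rho=|\lambda|\in E_{is}$, and we have
$f_{i\lambda}\le f_{i\rho}-4\delta$ by the definition of the weights. This
proves (C1). With $E_{ih}=\{r_i\}$, (C2) follows from (iii), the definition of
the weights, and the choice of $\tau_h$.

\emph{The space $L$.} Let $L_0=L(v,1)$. As $v_{i\lambda j}$ is non-increasing
in $j$, the matrix $A$ maps the set in Definition~\ref{def:L} for
$\varepsilon$ into the set for $2\varepsilon$ when $N$ is large. So $L_0$ is
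$A$-invariant. A fixed multiple of the component of $x$ in $W$ belongs to this
set. Hence, $x\in U+L_0$ and thus $y\in U+L_0$ for large $N$.

Now apply Lemma~\ref{lem:scale} with
$\phi_\lambda=\eta\ell_\lambda^2/2-7\delta$. The sum over each class of
conjugates is at least $\eta\gamma-7d\delta>0$. Moreover,
$v_{i\lambda j}+\phi_\lambda\le w_{i\lambda j}-2\delta$ and
$1+\phi_\lambda<\beta$. So the resulting matrix maps the vectors that define
$L_0$ to vectors from the set that defines $L=L(w-2\delta,\beta)$, and these
still span $L_0$. Thus, $L_0\subseteq L$.

\emph{Condition (C3).} Let $x^*$ be any sufficiently late state of our
sequence, and fix $R$. For all sufficiently late $N$, the vector $y$ satisfies
(a) by \eqref{moved}, and it satisfies (b) since $y_1=x_1$. The first
inequality of (c) holds as
$m_{i\rho}(n,y)=N^{o(1)}\max_jN^{v'_{i\rho j}}n^j$ and
$w_{i\rho j}\le v'_{i\rho j}+\delta/2$. The second one follows from
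\eqref{moved} and \eqref{almost}. Here, \eqref{almost} applies by
\eqref{identity} and (ii) if $s<h$, and by (iii) if $s=h$. So a suitable $y$
exists at $(\ln N,N)$ for arbitrarily large $N$. As this property is
semialgebraic, it holds eventually. \qed
\end{proof}

We can now prove our main theorem.

\begin{theorem}[Runtime Complexity of Affine Integer Loops]\label{thm:main}
For every terminating affine integer loop, exactly one of the following holds:
\[
\rc(N)=\Theta(1),\qquad
\rc(N)=\Theta(\log N),\qquad
\rc(N)=N^{\kappa+o(1)}\text{ with }\kappa\in\RR_{>0}.
\]
It is decidable which case applies. In the last case, $\kappa$ can be computed
to any given precision.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:normal}, we may assume that the loop is normal. Let
$\kappa=\limsup\log\rc(N)/\log N$. By Theorems \ref{thm:const}
and~\ref{thm:gap}, the runtime is constant, or it is $\Theta(\log N)$, or
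$\kappa\ge\kappa_0$. The first case is decidable by Theorem~\ref{thm:const}.
By Lemmas \ref{lem:sound} and~\ref{lem:complete}, the last case holds iff there
is a $(\kappa_0/2,1)$-certificate. This is decidable by Lemma~\ref{lem:dec}.

Consider the last case. Since the loop terminates, Lemma~\ref{lem:complete}
and the second claim of Lemma~\ref{lem:sound} show that $\kappa$ is finite.
For all positive rationals $\kappa'<\kappa$ and all $\eta$, the two lemmas
give
\[
\liminf_{N\to\infty}\frac{\log\rc(N)}{\log N}\ge\frac{\kappa'}{1+3\eta\Lambda^2}.
\]
So $\kappa$ is a limit. To approximate it, find the least $m\ge1$ for which
there is no $(m\eta,\eta)$-certificate. Then
$(m-1)\eta/(1+3\eta\Lambda^2)\le\kappa\le m\eta$, and the length of this
interval tends to $0$ with $\eta$. \qed
\end{proof}

The whole procedure is as follows.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
\textbf{Input:} an affine integer loop \eqref{loop} and a rational
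$\varepsilon>0$
\begin{enumerate}
\item If the loop does not terminate (cf.\ \cite{HOW}), return $\infty$.
\item Transform it into a normal loop (Lemma~\ref{lem:normal}).
\item Compute the tight guards (Lemma~\ref{lem:loose}). If no state satisfies
\eqref{crit}, return $\Theta(1)$.
\item If there is no $(\kappa_0/2,1)$-certificate (Lemma~\ref{lem:dec}),
return $\Theta(\log N)$.
\item For $\eta=1,\frac12,\frac14,\dots$, compute the interval from the proof
of Theorem~\ref{thm:main}. Once it is shorter than $\varepsilon$, return
$N^{\kappa+o(1)}$ together with this interval for $\kappa$.
\end{enumerate}}}

\section{Conclusion}

We showed that constant and logarithmic runtime are decidable for affine
integer loops with arbitrary update matrices, and that every other terminating
loop has a computable runtime exponent. This settles the integer version of
the problem studied in \cite{FGGL}. The proof extends the comparison of
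addends in closed forms from signs to magnitudes, which turns the runtime into
a question about convex semialgebraic sets and lattices.

Two questions remain open. The Subspace Theorem gives no effective bound on
the term $o(1)$, and we do not know whether $N^{\kappa+o(1)}$ can always be
sharpened to $\Theta(N^\kappa)$. Moreover, we approximate $\kappa$, but we do
not decide whether it equals a given rational number. In view of
Example~\ref{ex:lead}, this may require deciding algebraic relations between
logarithms.

\end{document}
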